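\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Mumford's Completeness Conjecture]{Mumford's Completeness Conjecture for Sobolev Metrics on Spaces of Immersions into Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

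\begin{abstract}
We prove that the Sobolev metrics with constant coefficients on the space of immersions of a closed $m$-manifold into a manifold of bounded geometry are geodesically complete if $m\le5$ and the order is at least $9$. For every $m\ge7$, completeness fails at all orders, for a target which is an arbitrarily small, compactly supported perturbation of Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}

Reparametrization-invariant Sobolev metrics on the space $\Imm(M,N)$ of immersions of a closed manifold $M$ into a Riemannian manifold $N$ come from shape analysis~\cite{BHM}. They generalize the right-invariant metrics on diffeomorphism groups, for which the global existence of geodesics is well understood. Escher and Kolev~\cite{EK} obtained it on the circle for every order above $3/2$; see~\cite{BV} for higher dimensions. Their mechanism has two parts. The metric norm of the velocity, which is conserved, dominates its Lipschitz norm. A Lipschitz bound in turn excludes both ways in which a geodesic can end: the growth of a higher Sobolev norm and the degeneration of the derivative.

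For immersions, the metrics \emph{with constant coefficients} of order $k$ are
\begin{equation}\label{eq:G}
G_f(h,h)=\sum_{j=0}^{k}c_j\int_M\abs{\nabla^jh}^2\,d\mathrm{vol}_g,\qquad c_j\ge0,\quad c_0,c_k>0,
\end{equation}
where $g$ is the metric induced by $f$. Around 2013, Mumford conjectured that Sobolev metrics of sufficiently high order on spaces of immersions are geodesically complete; see \cite[Section~1]{BMW} and \cite[Section~6.6]{BBM}. The difficulty is that the constant in the Sobolev embedding now depends on $f$, and becomes large when $(M,g)$ becomes thin.

The conjecture is known for closed curves: in the plane by Bruveris, Michor and Mumford~\cite{BMM}, in $\RR^d$ by Bruveris~\cite{Bru}, and in every target of bounded geometry by Bauer, Maor and Michor~\cite{BMaM}. Bauer, Maor and Wirth~\cite{BMW} proved completeness for surfaces in $\RR^d$ after adding to~\eqref{eq:G} terms weighted by the mean curvature. They conjectured that suitable weights give completeness in every dimension and every target of bounded geometry. They also asked which weights are needed, the unweighted case being open in~\cite{BMW} even for surfaces in $\RR^d$. We show that the answer depends on the dimension.

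\begin{thm}\label{thm:main}
\textup{(a)} Let $M$ be a closed connected manifold of dimension $m\le5$, let $N$ have bounded geometry, and let $k\ge9$. Then the metric~\eqref{eq:G} is metrically and geodesically complete on the manifold $\I^k$ of immersions of class $H^k$. It is geodesically complete on $\Imm(M,N)$.

\textup{(b)} Let $m\ge7$. There is a Riemannian metric on $N=\RR^{6m}$, Euclidean outside a fixed ball and arbitrarily $C^\infty$-close to the Euclidean metric, such that no metric~\eqref{eq:G}, of any order, is geodesically complete on $\Imm(\TT^m,N)$. Each of them has a smooth geodesic along which the induced metric on $\TT^m$ tends to zero in finite time.
\end{thm}

Thus, in the generality in which it holds for curves, Mumford's conjecture is true up to dimension five and false from dimension seven on. In particular, the weights cannot be removed from the conjecture of~\cite{BMW}. We do not decide the case $m=6$, nor that of an exactly Euclidean target when $m\ge6$. We have not tried to optimize the bound on $k$.

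The paper is organized as follows. Section~\ref{sec:metrics} adapts the mechanism of~\cite{EK} and reduces part~(a) to a Lipschitz estimate. In Section~\ref{sec:scale}, we define a scale $\sigma$ below which $(M,g)$ is almost Euclidean, and we bound the Sobolev constant by $\sigma^{(1-m)/2}$. Section~\ref{sec:extremal} studies the configurations of points which limit this scale. In Section~\ref{sec:global}, we deduce that $\log\sigma$ decreases no faster than $\sigma^2$ times the Sobolev constant, which gives part~(a). Part~(b) is proved in Section~\ref{sec:collapse}, which can be read independently. Appendix~\ref{app} contains an approximate form of de~Rham's splitting theorem.

\section{Sobolev metrics on $\Imm(M,N)$}\label{sec:metrics}

By \emph{bounded geometry} we mean that $N$ is complete, with bounded sectional curvature and positive injectivity radius. A tangent vector at $f$ is a section $h$ of $f^*TN$. The connection $\nabla$ is induced by the Levi-Civita connections of $g$ and $N$. We write $\norm{h}_f=G_f(h,h)^{1/2}$. A \emph{geodesic} is a path which is critical for the energy of $G$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $m$, $N$ and the $c_j$.

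Integration by parts gives $\norm{\nabla^jh}_2^2\le\sqrt m\norm{\nabla^{j-1}h}_2\norm{\nabla^{j+1}h}_2$, and hence
\begin{equation}\label{eq:L2}
\norm{\nabla^jh}_2\lesssim\norm{h}_f,\qquad0\le j\le k.
\end{equation}
Along a path with velocity $h=\partial_tf$, we have
\begin{equation}\label{eq:dg}
\partial_tg(v,v)=2\langle df(v),\nabla_vh\rangle .
\end{equation}

Fix a proper embedding of $N$ into some $\RR^d$ and a finite cover of $M$ by closed coordinate balls. By induction on $j\ge1$,
\begin{equation}\label{eq:coord}
\nabla^jh=\partial^jh+\sum A(f,\partial f)\,\partial^{i_1}f\cdots\partial^{i_q}f\;\partial^ih,
\end{equation}
where the $A$ are smooth, $i_\nu\ge2$, $i<j$, and $\sum(i_\nu-1)+(i-1)_+\le j-1$. If $k>m/2+1$, the multiplication rules for Sobolev spaces show that the sum in~\eqref{eq:coord} is a compact operator from $H^k$ to $L^2$, depending smoothly on $f\in\I^k$. So $G$ is a smooth \emph{strong} metric on the Hilbert manifold $\I^k$. For such a metric, the geodesic distance induces the manifold topology, and metric completeness implies geodesic completeness \cite[VII, Proposition~6.1 and VIII, Proposition~6.5]{Lan}.

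For $m\le5$, we will use the embeddings
\begin{equation}\label{eq:chain}
W^{1,2}\subset L^3,\qquad W^{1,3}\subset L^6,\qquad W^{1,6}\subset L^\infty .
\end{equation}
By Kato's inequality $\abs{d\abs{T}}\le\abs{\nabla T}$, they hold for tensors with the same constants as for functions.

The next statement is the counterpart, for immersions, of the continuation argument in~\cite[Section~5]{EK}. Working on metric balls follows~\cite{BMM,Bru,BMW}.

\begin{prop}\label{prop:criterion}
Let $m\le5$ and $k\ge6$. Suppose that for every smooth immersion $f_0$ and every $T>0$ there is a constant $C$ such that
\begin{equation}\label{eq:lip}
\norm{\nabla h}_\infty\le C\norm{h}_f\quad\text{for all }h,
\end{equation}
whenever $f$ is joined to $f_0$ by a smooth path of length less than $T$. Then the conclusions of Theorem~\ref{thm:main}\,\textup{(a)} hold.
\end{prop}

\begin{proof}
In this proof, constants may depend on $f_0$ and $T$.

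(1) By~\eqref{eq:dg} and~\eqref{eq:lip}, the metrics induced by these immersions $f$ are uniformly equivalent. So~\eqref{eq:chain} holds uniformly, and $\norm{\nabla^jh}_{p_j}\lesssim\norm{h}_f$, where $p_k=2$, $p_{k-1}=3$, $p_{k-2}=6$ and $p_j=\infty$ for $j\le k-3$. The case $j=0$ confines all the images $f(M)$ to one compact set. The coefficients in~\eqref{eq:coord} are therefore bounded.

(2) We claim that $\norm{\partial^jf}_{p_j}\lesssim1$ and $\norm{\partial^jh}_{p_j}\lesssim\norm{h}_f$ for $j\le k$. This is clear for $j\le1$. Assume it for all orders below $j$. Since $2(k-3)>k-1$, each product in~\eqref{eq:coord} has at most one factor of order greater than $k-3$. If it contains $\partial^jf$, then its other factors have order at most one. Hence
\[
\norm{\partial^jh}_{p_j}\lesssim\bigl(1+\norm{\partial^jf}_{p_j}\bigr)\norm{h}_f .
\]
Applying this to the velocity of the path, and then Gronwall's lemma, we obtain the claim.

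(3) By density, the bound $\norm{h}_{H^k}\lesssim\norm{h}_f$ and the uniform equivalence of the induced metrics hold on the ball of radius $T$ about $f_0$ in $\I^k$. A Cauchy sequence for the geodesic distance eventually lies in such a ball, together with almost minimizing paths between its terms. It therefore converges in $H^k$, and its limit is an immersion. So $\I^k$ is metrically and geodesically complete.

(4) The geodesic flow $\Phi_t$ on $T\I^k$ is smooth and commutes with reparametrizations. Thus $Y\Phi_t(z)=D\Phi_t(z)(Yz)$ for every smooth vector field $Y$ on $M$ and every initial datum $z$ of class $H^{k+1}$. Iterating this identity, as in \cite[Theorem~12.1]{EM}, we see that smooth data give smooth geodesics.
\end{proof}

We shall also need standard comparison estimates in the target. There is $\rho_N\in(0,1)$ with the following property. On the ball of radius $\rho_N$ about any $y\in N$, let $Z$ be the gradient of $\frac12d(y,\cdot)^2$, and let $e$ be any unit vector field which is parallel along the rays from $y$. Then, at distance $\rho$ from $y$,
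\begin{equation}\label{eq:target}
\abs{Z}=\rho,\qquad\abs{\nabla Z-\mathrm{id}}\lesssim\rho^2,\qquad\abs{\nabla e}\lesssim\rho .
\end{equation}

\section{A Euclidean scale for Riemannian metrics}\label{sec:scale}

The derivatives of $\partial_tg$ involve the second fundamental form of $f$, over which we have no control. We therefore measure the regularity of $g$ by distances alone.

For $x=(x_1,\dots,x_4)\in M^4$ and a unit vector $a\in\RR^4$ with $\sum a_i=0$, put $d_{ij}=d(x_i,x_j)$ and
\[
W(x)=\sum_{i,j}d_{ij}^2,\qquad Q_a(x)=\sum_{i,j}a_ia_jd_{ij}^2\le W(x).
\]
By Schoenberg's theorem~\cite{Sch}, a symmetric kernel $(n_{ij})$ with zero diagonal consists of the squared distances of points in a Hilbert space if and only if $\sum a_ia_jn_{ij}\le0$ for all finitely supported $a$ with zero sum. Using normal coordinates, we get
\begin{equation}\label{eq:small}
Q_a\le C_gW^2,
\end{equation}
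where $C_g$ is locally uniform in the smooth metric $g$.

Call a loop of length $L$ \emph{trivial} if it can be contracted, with fixed base point, through loops of length at most $5L$. Let $K\ge100$ be the absolute constant fixed in Appendix~\ref{app}, let $\eps=\eps(m)\in(0,1)$ be given by Lemma~\ref{lem:charts} below, and put
\[
\phi(w)=\eps\,\frac{w^{4/3}}{1-w},\qquad0\le w<1 .
\]

\begin{defn}
A number $\sigma>0$ is a \emph{Euclidean scale} of $g$ if:
\begin{enumerate}
\item[(E1)] $Q_a(x)\le\sigma^2\phi\bigl(W(x)/\sigma^2\bigr)$ for all $a$ and all $x$ with $W(x)<\sigma^2$;
\item[(E2)] every loop of length less than $K\sigma$ is trivial.
\end{enumerate}
\end{defn}

These two conditions play the roles of the conjugate radius and of the shortest closed geodesic in Klingenberg's lemma.

A \emph{quasi-chart} of radius $R$ centred at $p$ is a smooth map $\Psi$ from the closed ball $B_R\subset\RR^m$ to $M$ with $\Psi(0)=p$ and $\frac12\abs{v}<\abs{d\Psi(v)}<2\abs{v}$ for $v\ne0$. It need not be injective. The following lemma is of Reifenberg type; compare \cite[Appendix~1]{CC}. The use of distance functions in its proof is borrowed from convergence theory~\cite{Yam}.

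\begin{lem}\label{lem:charts}
If $\eps$ is small enough, depending only on $m$, then \textup{(E1)} implies that every point is the centre of a quasi-chart of radius $100K\sigma$.
\end{lem}

\begin{proof}
We may take $\sigma=1$.

(1) Consider four points of diameter at most $\rho\le1/10$. By (E1), we have $Q_a\le C\eps\rho^{8/3}$. Since $\sum_{i\ne j}a_ia_j=-1$, adding $C\eps\rho^{8/3}$ to each $d_{ij}^2$, $i\ne j$, makes the quadruple Euclidean. Write
\[
\langle p,q\rangle_x=\tfrac12\bigl(d(x,p)^2+d(x,q)^2-d(p,q)^2\bigr).
\]
If the four points are $x,p,q$ and a midpoint $y$ of $x$ and $p$, then the Euclidean copy of $y$ is within $C\sqrt\eps\rho^{4/3}$ of the Euclidean midpoint. Therefore
\[
\langle y,q\rangle_x=\tfrac12\langle p,q\rangle_x+O(\sqrt\eps\rho^{7/3}).
\]
We halve two geodesics issuing from $x$ repeatedly. Since $\sum4^j2^{-7j/3}<\infty$, we find
\begin{equation}\label{eq:angle}
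\abs{g(v,v')-\langle\exp_xv,\exp_xv'\rangle_x}\lesssim\sqrt\eps\,\rho^2
\end{equation}
whenever $v,v'$ generate minimizing geodesics of length at most $\rho\le1/20$.

(2) Let $(M_i,o_i)$ be closed pointed $m$-manifolds satisfying (E1) with $\eps_i\to0$. Assume for the moment that all their points are centres of \emph{injective} quasi-charts of one fixed radius. On the concentric ball of one tenth of that radius, such a chart is bi-Lipschitz for the distances. So a subsequence converges, in the pointed Gromov--Hausdorff sense, to a complete geodesic space $(X,o)$ which is a topological $m$-manifold.

We claim that $X$ is flat. Small quadruples in $X$ are Euclidean. If $z$ divides a short segment $[x,y]$ in the ratio $t:(1-t)$, and $q$ is nearby, this gives
\[
d(q,z)^2=(1-t)d(q,x)^2+t\,d(q,y)^2-t(1-t)d(x,y)^2 .
\]
So a small open ball $U$ is convex. By induction, each finitely supported probability measure $\mu$ on $U$ has a barycentre $b_\mu\in U$ such that $\int d(q,\cdot)^2d\mu-d(q,b_\mu)^2$ is independent of $q\in U$. It follows that
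\[
\iint d^2\,d(\mu-\nu)\,d(\mu-\nu)=-2d(b_\mu,b_\nu)^2\le0 .
\]
Thus $U$ is isometric to a convex subset of a Hilbert space. Being an $m$-manifold, it is an open subset of an $m$-plane. This proves the claim.

(3) Fix $R>0$. Let $\chi$ be a smooth nonincreasing function with small support, equal to $1-s^2$ near $s=0$. For a sufficiently fine finite net $(p_\alpha)$, the map $\iota=(\chi(d(\cdot,p_\alpha)))_\alpha$ is a smooth embedding of a neighbourhood of $\overline B(o,3R+1)$ into a Euclidean space. Define $\iota_i$ on $M_i$ in the same way, with points $p_{\alpha,i}\to p_\alpha$.

Let $x\in B(o_i,3R)$ be close to $\bar x\in X$. The rows of any limit at $x$ of differentials of the Lipschitz map $\iota_i$ are $-\chi'(\abs{v_\alpha})v_\alpha/\abs{v_\alpha}$, where $v_\alpha$ generates a minimizing geodesic from $x$ to $p_{\alpha,i}$. By~\eqref{eq:angle}, two such limits differ by $o(1)$, and the Gram matrix of their rows is $o(1)$-close to that of $d\iota(\bar x)$. After mollifying $\iota_i$ at a sufficiently small scale, we thus have $d\iota_i(x)=d\iota(\bar x)\circ I+o(1)$, uniformly in $x$, where $I$ is a linear isometry.

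Composing with $\iota^{-1}$ and the nearest point projection onto the image of $\iota$, we get smooth maps $B(o_i,3R)\to X$ whose differentials are $o(1)$-close to isometries. The exponential map of $X$ lifts through them along rays. For large $i$, this gives a quasi-chart of radius $R$ centred at $o_i$. It is injective if $X=\RR^m$.

(4) It remains to justify the assumption made in (2). Let $\rho_i>0$ be the supremum of the radii for which all points of $M_i$ are centres of injective quasi-charts. Suppose that $\rho_i\to0$ along a subsequence. Rescale $M_i$ by $1/\rho_i$, which preserves (E1), and choose $o_i$ so that it is not the centre of an injective quasi-chart of radius $2$. Now (2) applies, and \emph{all} quadruples in $X$ are Euclidean. Hence $X=\RR^m$, and (3) gives a contradiction.

So (2) and (3) apply to every sequence with $\eps_i\to0$. Taking $R=100K$ proves the lemma.
\end{proof}

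\begin{cor}\label{cor:loops}
\textup{(i)} Assume \textup{(E1)}. Among loops of length at most $2K\sigma$, both triviality and nontriviality persist under uniformly small perturbations of the loop and of the metric.

\textup{(ii)} If $\sigma$ is a Euclidean scale, then the quasi-charts of Lemma~\ref{lem:charts} are injective on $B_{K\sigma/4}$. The image of this ball contains the ball of radius $K\sigma/8$ about the centre.
\end{cor}

\begin{proof}
Paths of length at most $10K\sigma$ which start near the centre lift through the quasi-chart, and so do homotopies of such paths. Hence a trivial loop of length at most $2K\sigma$ has a closed lift. Conversely, if the lift is closed, its linear contraction multiplies lengths in $M$ by at most $4$. So triviality is equivalent to the lift being closed. Since a quasi-chart is a local diffeomorphism, and remains a quasi-chart for nearby metrics, (i) follows.

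If two distinct points of $B_{K\sigma/4}$ had the same image, the segment between them would project to a nontrivial loop of length less than $K\sigma$. The last assertion follows by lifting geodesics.
\end{proof}

We can now estimate the Sobolev constant. Put
\[
[h]=\norm{\nabla h}_\infty+\norm{\nabla^2h}_\infty+\norm{\nabla^3h}_\infty .
\]

\begin{prop}\label{prop:sobolev}
Let $m\le5$ and $k\ge9$. If $\sigma\le1$ is a Euclidean scale of the metric induced by a smooth immersion $f$, then
\[
[h]\lesssim\sigma^{(1-m)/2}\norm{h}_f .
\]
\end{prop}

\begin{proof}
(1) Applying~\eqref{eq:chain} in an injective quasi-chart of radius $\sigma$, we get, for every tensor $T$,
\[
\abs{T(p)}^2\lesssim\sigma^{-m}\sum_{j\le3}\int_{B(p,2\sigma)}\abs{\nabla^jT}^2 .
\]
A minimizing geodesic $c$ has length at most $4\sigma$ inside any ball of radius $2\sigma$. Therefore $\int_c\abs{T}^2\lesssim\sigma^{1-m}\sum_{j\le3}\norm{\nabla^jT}_2^2$.

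Put $D=\min(1,\diam(M,g))$. Every point is an endpoint of a minimizing geodesic of length $D/2$. The Sobolev inequality on this segment and~\eqref{eq:L2} give
\begin{equation}\label{eq:C5}
A:=\max_{j\le5}\norm{\nabla^jh}_\infty\lesssim D^{-1/2}\sigma^{(1-m)/2}\norm{h}_f .
\end{equation}
This suffices if $D\ge\rho_N$.

(2) Suppose that $D<\rho_N$. The following argument extends the holonomy estimate for short curves in~\cite{BMaM}. Choose a unit vector $v\in T_pM$ for which $b=\abs{\nabla_vh}$ is maximal. Take $e$ as in~\eqref{eq:target}, with $y=f(p)$ and $\nabla_vh=b\,e(y)$. The function $u=\langle h,e\rangle$ is defined on all of $M$, and $du=\langle\nabla h,e\rangle+O(DA)$. Its oscillation is thus at most $Db+O(D^2A)$. Along the geodesic of length $2D$ with initial velocity $v$, it increases by $2Db+O(D^2A)$. Hence $\norm{\nabla h}_\infty\lesssim DA$.

Landau's inequality along complete geodesics reads $\norm{\nabla T}_\infty^2\lesssim\norm{T}_\infty\norm{\nabla^2T}_\infty$. Interpolating between $\nabla h$ and $\nabla^5h$, we obtain $[h]\lesssim D^{1/2}A$. We conclude by~\eqref{eq:C5}.
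\end{proof}

\section{Extremal quadruples}\label{sec:extremal}

In this section, $\sigma$ is a Euclidean scale of $g$, and equality holds in (E1) for some $(x,a)$ with $0<W(x)<\sigma^2$. We put
\[
r^2=W(x),\qquad w=\frac{r^2}{\sigma^2},\qquad\delta=\frac{Q_a(x)}{r^2}=\frac{\phi(w)}{w},\qquad\omega_{ij}=\phi'(w)-a_ia_j .
\]
Since $\delta\le1$, we have $w\le1-\eps/2$, so the $\omega_{ij}$ are bounded. From the formula for $\phi$, which gives $w\phi'\ge\frac43\phi$, we get
\begin{equation}\label{eq:delta}
\delta^3\ge\eps^3\,\frac{r^2}{\sigma^2},\qquad\sum_{i,j}\omega_{ij}d_{ij}^2=(\phi'(w)-\delta)\,r^2\ge\frac{\delta r^2}{3}.
\end{equation}

An \emph{edge} is a minimizing geodesic $\gamma_{ij}:[0,1]\to M$ from $x_i$ to $x_j$. Edges need not be unique. For a $2$-tensor $S$ on the ball $\B=B(x_1,Kr/8)$, we define the seminorm
\[
\abs{S}_x=\max\sum_{i,j}\int_0^1\abs{S(\dot\gamma_{ij},\dot\gamma_{ij})}\le r^2\sup_\B\abs{S},
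\]
where the maximum is over all choices of edges.

In a Riemannian product, $W$ and $Q_a$ are additive, while $\phi$ is strictly superadditive. So equality in (E1) can only be reached inside a single factor. The following theorem is a quantitative form of this observation.

\begin{thm}\label{thm:scalar}
For every smooth symmetric $2$-tensor $S$ on $\B$, there is $\lambda\in\RR$ such that
\[
\abs{S-\lambda g}_x\lesssim\delta^{-1}r^3\sup_\B\abs{\nabla S}.
\]
\end{thm}

We derive it from the next lemma, which is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:split}
Let $\Pi'$ be a smooth field of orthogonal projections of $TM$ over $\B$, and let $\Pi''=1-\Pi'$. Suppose that $r\abs{\nabla\Pi'}\le\eta$, where $\eta$ is smaller than an absolute constant. Then there are $x',x''\in M^4$ such that, for every edge,
\begin{align*}
d(x_i',x_j')^2&=\int_0^1\abs{\Pi'\dot\gamma_{ij}}^2+O(\eta r^2),\\
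d(x_i'',x_j'')^2&=\int_0^1\abs{\Pi''\dot\gamma_{ij}}^2+O(\eta r^2).
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
We identify symmetric tensors with endomorphisms.

(1) We first show that, for projections with $r\abs{\nabla\Pi'}\le\eta$,
\begin{equation}\label{eq:proj}
\min\bigl(\abs{\Pi'}_x,\abs{\Pi''}_x\bigr)\lesssim\delta^{-1}\eta\,r^2 .
\end{equation}
We may assume that $\eta$ is small compared with $\eps$, since otherwise this is trivial. By Lemma~\ref{lem:split}, there is $\theta\in[0,1]$ such that, up to errors $O(\eta r^2)$,
\[
\abs{\Pi'}_x=W(x')=\theta r^2,\qquad\abs{\Pi''}_x=W(x'')=(1-\theta)r^2,
\]
and $Q_a(x)=Q_a(x')+Q_a(x'')$. Now apply (E1) to $x'$ and $x''$. The function $\phi$ is Lipschitz on $[0,1-\eps/4]$ and satisfies $\phi(\theta w)\le\theta^{4/3}\phi(w)$. Therefore
\[
\delta r^2\le\bigl(\theta^{4/3}+(1-\theta)^{4/3}\bigr)\delta r^2+O(\eta r^2).
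\]
Since $1-\theta^{4/3}-(1-\theta)^{4/3}\gtrsim\min(\theta,1-\theta)$, this proves~\eqref{eq:proj}.

(2) Put $s=r\sup_\B\abs{\nabla S}$, and let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $S$ at $x_1$. Over $\B$, each eigenvalue moves by at most $Ks/8$. For each gap $\Delta_p=\lambda_{p+1}-\lambda_p$ larger than $Ks$, let $\Pi_p$ be the spectral projection for the eigenvalues above that gap. It is smooth on $\B$, and $r\abs{\nabla\Pi_p}\lesssim s/\Delta_p$. Summing over these gaps, we have
\[
S=\lambda_1g+\sum_p\Delta_p\Pi_p+O(s)\quad\text{on }\B .
\]
By~\eqref{eq:proj}, each $\Delta_p\Pi_p$ is within $O(\delta^{-1}sr^2)$ of either $0$ or $\Delta_pg$ in the seminorm $\abs{\cdot}_x$. The theorem follows.
\end{proof}

Next we use the first variation. Let $g_\tau$ be a smooth family of metrics with $g_0=g$. The right derivative of $d_{ij}^2$ at $\tau=0$ is the minimum of $\int_0^1\partial_\tau g(\dot\gamma_{ij},\dot\gamma_{ij})$ over the edges. Indeed, the edges are competitors for $g_\tau$, and the minimizing geodesics of $g_\tau$ subconverge smoothly to edges.

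Suppose that $g_\tau$ satisfies (E1) with the scale $\sigma e^{\Lambda\tau}$ for small $\tau\ge0$. Differentiating this inequality at $(x,a)$, we find that, for a suitable choice of edges,
\begin{equation}\label{eq:first}
\sum_{i,j}\omega_{ij}\int_0^1\partial_\tau g(\dot\gamma_{ij},\dot\gamma_{ij})\ge2\Lambda\sum_{i,j}\omega_{ij}d_{ij}^2 .
\end{equation}

\begin{cor}\label{cor:zero}
For every smooth symmetric $2$-tensor $S$ and every smooth vector field $Y$ on $\B$,
\[
\abs{S}_x\lesssim\delta^{-2}r^3\sup_\B\abs{\nabla S}+\delta^{-1}\abs{S-\Lie_Yg}_x .
\]
\end{cor}

\begin{proof}
Cut $Y$ off away from the edges. The pull-backs of $g$ by the flows of $Y$ and $-Y$ satisfy (E1). So~\eqref{eq:first} holds with $\Lambda=0$ for both $\partial_\tau g=\pm\Lie_Yg$. Let $\lambda$ be given by Theorem~\ref{thm:scalar}. Using~\eqref{eq:delta}, we obtain
\[
\abs{\lambda}\,\delta r^2\lesssim\abs{\Lie_Yg-\lambda g}_x\le\abs{S-\lambda g}_x+\abs{S-\Lie_Yg}_x .
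\]
It remains to note that $\abs{S}_x\le\abs{S-\lambda g}_x+\abs{\lambda}r^2$.
\end{proof}

\section{Global solutions}\label{sec:global}

We now assume that $m\le5$ and $k\ge9$. Our \emph{a priori} estimate says that the Euclidean scale decays at most exponentially in the length of a path.

\begin{thm}\label{thm:apriori}
There is $\Lambda>0$, depending only on $m$, $N$ and the $c_j$, with the following property. For each smooth immersion $f_0$ there is $\sigma_0\in(0,1]$ such that, along every smooth path $f_t$ issuing from $f_0$ with $\norm{\partial_tf}_{f_t}\le1$, the number $\sigma(t)=\sigma_0e^{-\Lambda t}$ is a Euclidean scale of the induced metric $g_t$.
\end{thm}

We argue at the first time of contact with the barrier, as in the two-point maximum principles of~\cite{Hui,KNV}.

\begin{proof}
(1) Using~\eqref{eq:small}, choose $\sigma_0<\rho_N/K$ so small that both conditions hold \emph{strictly} for $g_0$. By this we mean that (E1) is strict for $W>0$, and that all loops of length at most $K\sigma$ are trivial.

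If the conditions hold strictly at some time, then they hold at nearby times. For (E1), small values of $W$ are covered by~\eqref{eq:small}, values close to $\sigma^2$ by $Q_a\le W$, and the remaining ones by compactness. For (E2), we use the Arzel\`a--Ascoli theorem and Corollary~\ref{cor:loops}\,(i).

Suppose that the conclusion fails, and let $t_*>0$ be the infimum of the times at which it does. At time $t_*$, condition (E1) holds by continuity, and then (E2) holds by Corollary~\ref{cor:loops}\,(i). One of them is not strict. Write $f,g,h,\sigma$ for the data at time $t_*$, with $h=\partial_tf$. We will show that
\begin{equation}\label{eq:goal}
\Lambda\lesssim\sigma^2[h].
\end{equation}
By Proposition~\ref{prop:sobolev}, the right-hand side is $O(\sigma^{(5-m)/2})=O(1)$. So~\eqref{eq:goal} is a contradiction if $\Lambda$ is large enough.

(2) Let $p\in M$ and $\rho<\rho_N$. Take $Z$ and an orthonormal frame of fields $e$ as in~\eqref{eq:target}, centred at $f(p)$. On $B(p,\rho)$, define symmetric tensors $S_e$ and vector fields $Y_e$, $Y$ by
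\[
S_e(v,v)=2\langle\nabla^2h(v,v),e\rangle,\quad g(Y_e,v)=\langle\nabla_vh,e\rangle,\quad g(Y,v)=\langle\nabla_vh,Z\rangle .
\]
By~\eqref{eq:target},
\begin{equation}\label{eq:Se}
\abs{\nabla S_e}\lesssim[h],\qquad\abs{S_e-\Lie_{Y_e}g}\lesssim\rho\,[h].
\end{equation}
Moreover, $\Lie_Yg(v,v)=2\langle\nabla^2h(v,v),Z\rangle+2\langle\nabla_vh,\nabla_{df(v)}Z\rangle$. Comparing with~\eqref{eq:dg}, we get
\begin{equation}\label{eq:gauge}
\abs{(\Lie_Yg-\partial_tg)(v,v)}\lesssim\rho\sum_e\abs{S_e(v,v)}+\rho^2[h]\abs{v}^2 .
\end{equation}

(3) Suppose that (E1) is not strict. We are then in the situation of Section~\ref{sec:extremal}, and we take $B(p,\rho)=\B$. Corollary~\ref{cor:zero} and~\eqref{eq:Se} give $\abs{S_e}_x\lesssim\delta^{-2}r^3[h]$. By~\eqref{eq:gauge},
\[
\abs{\Lie_Yg-\partial_tg}_x\lesssim\delta^{-2}r^4[h].
\]
Cut $Y$ off away from the edges, and pull the metric $g_{t_*-\tau}$ back by the flow of $Y$ at time $\tau$. This family satisfies (E1) with the scale $\sigma e^{\Lambda\tau}$, and its derivative at $\tau=0$ is $\Lie_Yg-\partial_tg$. From~\eqref{eq:first} and~\eqref{eq:delta}, we obtain
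\[
\Lambda\lesssim\delta^{-3}r^2[h]\lesssim\sigma^2[h].
\]

(4) Suppose finally that there is a nontrivial loop $\gamma$ of length $L=K\sigma$. By (E2) and Corollary~\ref{cor:loops}\,(i), it minimizes length among nearby loops. So it is a closed geodesic, which we parametrize by $[0,1]$. Take $p=\gamma(0)$ and $\rho=L$.

For every vector field $V$, we have $\int_0^1\Lie_Vg(\dot\gamma,\dot\gamma)=0$. By~\eqref{eq:Se}, both the mean and the derivative of $S_e(\dot\gamma,\dot\gamma)$ are $O(L^3[h])$, and hence so is the function itself. Now~\eqref{eq:gauge} gives
\[
\int_0^1\partial_tg(\dot\gamma,\dot\gamma)=O(L^4[h]).
\]
The $g_t$-length $L(t)$ of $\gamma$ therefore satisfies $\abs{L'(t_*)}\lesssim L^3[h]$.

For $t$ slightly less than $t_*$, the loop is still nontrivial, so $L(t)\ge K\sigma(t)$. It follows that $L'(t_*)\le-\Lambda L$, which gives~\eqref{eq:goal} again.
\end{proof}

A smooth path of length less than $T$ can be parametrized by $[0,T]$ with speed at most one. So Theorem~\ref{thm:apriori} and Proposition~\ref{prop:sobolev} give~\eqref{eq:lip}. By Proposition~\ref{prop:criterion}, this proves Theorem~\ref{thm:main}\,(a).

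\section{Collapsing tori}\label{sec:collapse}

Consider a torus of size $\sigma$ moving at unit speed. If all covariant derivatives of its velocity are bounded, the motion costs only $\sigma^{m/2}$ per unit time, whatever the order of the metric. We construct a target in which such a motion shrinks the torus at the relative rate $\sigma^3$. The notation of this section is independent of Sections~\ref{sec:scale}--\ref{sec:global}.

Let the circle act on $\RR^6=\CC\times\CC^2$ by
\[
R_\vartheta(z_0,z_1,z_2)=(z_0,e^{i\vartheta}z_1,e^{2i\vartheta}z_2).
\]
Write $z=(z_1,z_2)=p+iq$ with $p,q\in\RR^2$, and $z_0=(1+y)e^{ix}$ near the unit circle. The generator of the action is $X=(iz_1,2iz_2)$. We introduce the invariant objects
\begin{gather*}
\beta=\operatorname{Im}\bigl(\bar z_1^2\,dz_2+18\,z_1\bar z_2\,dz_1\bigr),\qquad b=\beta(X)=20\operatorname{Re}(z_1^2\bar z_2),\\
\varrho=\abs{z_1}^2+4\abs{z_2}^2 .
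\end{gather*}
Let $\chi$ be a smooth function of $y^2+\abs{z}^2$, equal to $1$ near $0$ and vanishing beyond $1/4$. For any $\kappa>0$, we define the invariant Riemannian metric
\begin{equation}\label{eq:gkappa}
g_\kappa=(1+y)^2dx^2+(dy+\kappa\chi\beta)^2+\abs{dz+\kappa\chi\,yX\,dx}^2 .
\end{equation}
It is the Euclidean metric wherever $\chi=0$. Since $X$ is a Killing field of $g_\kappa$, the endomorphism $B=\nabla X$ is skew-symmetric.

\begin{prop}\label{prop:curve}
There is a smooth curve $P:[0,\infty)\to\{y=0,\ 0<\abs{z}<1\}$ and a constant $C$ such that, for all $t\ge0$ and all $j\ge0$,
\[
\abs{X(P(t))}\le C(1+t)^{-1/3},\qquad\bigl|B^j\dot P(t)\bigr|\le C\abs{X(P(t))}^j .
\]
\end{prop}

\begin{proof}
We work on $F=\{y=0,\ q=0\}$, near $p=0$, where $\chi=1$. Constants may depend on $\kappa$.

(1) Put $\eta=dy+\kappa\beta$. Along $F$, we have $\beta=18p_1p_2\,dq_1+p_1^2\,dq_2$, and
\[
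(dx,dp_1,dp_2;\ \eta,dq_1,dq_2)
\]
is an orthonormal coframe whose last three members vanish on $TF$. The $1$-form dual to $X$ is
\[
\alpha=\kappa b\,\eta+\kappa y\varrho\,dx+\sum_{j=1}^2j\,(p_j\,dq_j-q_j\,dp_j),
\]
and $g_\kappa(B\,\cdot,\cdot)=\frac12d\alpha$. Using $dy=\eta-\kappa\beta$, we find along $F$
\begin{multline*}
d\alpha=\kappa\,(db-\varrho\,dx)\wedge\eta+\kappa^2\varrho\,dx\wedge\beta\\
+2\,dp_1\wedge dq_1+4\,dp_2\wedge dq_2+\kappa^2b\,d\beta .
\end{multline*}
Under complex conjugation of $z$, the function $b$ is even and the form $\beta$ is odd. So, along $F$, the form $db$ involves only the $dp_i$, and $d\beta$ only the $dp_i\wedge dq_j$. Consequently $B$ interchanges $TF$ and its orthogonal complement, and $B^*B=-B^2$ preserves $TF$.

For $u=\xi\,\partial_x+v\cdot\partial_p\in TF$, we obtain
\begin{equation}\label{eq:form}
4\abs{Bu}^2=\kappa^2(\mathbf b\cdot v-\varrho\,\xi)^2+\abs{Dv+\kappa^2\varrho\,\xi\,\boldsymbol\beta}^2,
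\end{equation}
where
\[
\mathbf b=(40p_1p_2,\,20p_1^2),\quad\boldsymbol\beta=(18p_1p_2,\,p_1^2),\quad D=\operatorname{diag}(2,4)+O(\abs{p}^4).
\]

(2) At $p=0$, the quadratic form~\eqref{eq:form} has the eigenvalues $0$, $4$ and $16$. For small $p$, its lowest eigenvalue $\mu(p)$ is therefore simple, with a smooth eigenvector $u=(1,v(p))$. Testing with $(1,0)$ shows that $\mu=O(\abs{p}^4)$. The last two components of the eigenvalue equation are
\[
\bigl(D^{\mathsf T}D+\kappa^2\mathbf b\,\mathbf b^{\mathsf T}-\mu\bigr)v=\kappa^2\varrho\,\bigl(\mathbf b-D^{\mathsf T}\boldsymbol\beta\bigr).
\]
The matrix on the left is $\operatorname{diag}(4,16)+O(\abs{p}^4)$, and
\[
\mathbf b-D^{\mathsf T}\boldsymbol\beta=(4p_1p_2,\,16p_1^2)+O(\abs{p}^6).
\]
Hence
\begin{equation}\label{eq:v}
v(p)=\kappa^2\varrho\,\bigl((p_1p_2,\ p_1^2)+O(\abs{p}^6)\bigr).
\end{equation}
Since $-B^2u=\frac{\mu}{4}u$ and $\abs{X}$ is comparable to $\abs{p}$, we have, for small $p$ and all $j$,
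\[
\abs{B^ju}=(\mu/4)^{j/2}\abs{u}\le2\abs{X}^j .
\]

(3) We take for $P$ an integral curve of $-u$, so that $\dot x=-1$ and $\dot p=-v(p)$. Put $\zeta=p_2/p_1$, and consider the sector $0<p_1\le p_*$, $1/2\le\zeta\le2$, where $p_*$ is small. There, by~\eqref{eq:v},
\[
\dot p_1=-\kappa^2\varrho\,p_1^2\bigl(\zeta+O(p_1^4)\bigr)\le-c\,p_1^4,\qquad\dot\zeta=\kappa^2\varrho\,p_1\bigl(\zeta^2-1+O(p_1^4)\bigr),
\]
with $c>0$. The origin is an equilibrium. So a solution can leave the sector only through the side $\zeta=2$ or the side $\zeta=1/2$, and the vector field points strictly outwards along both.

The initial points on the segment $p_1=p_*$ which lead to these two exits form disjoint, nonempty, relatively open sets. By connectedness, some solution remains in the sector for all $t\ge0$. For this solution, $(p_1^{-3})^{\cdot}\ge3c$, which gives the stated decay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(b)}]
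(1) Give $N=(\RR^6)^m$ the product of the metrics $g_\kappa$ on the ball of radius $2\sqrt m$. Outside this ball, interpolate to the Euclidean metric by a fixed radial cut-off function. As $\kappa\to0$, the resulting metric tends to the Euclidean one in $C^\infty$. It is invariant under the compact group $\Gamma=\TT^m\rtimes S_m$, which rotates and permutes the factors.

The group $\Gamma$ also acts transitively on $\TT^m=(\RR/2\pi\mathbb Z)^m$, and the stabilizer of $0$ is $S_m$. The equivariant maps $\TT^m\to N$ are therefore exactly the maps
\[
f_P(\vartheta_1,\dots,\vartheta_m)=(R_{\vartheta_1}P,\dots,R_{\vartheta_m}P),\qquad P\in\RR^6 .
\]
Such a map is an immersion if and only if $P$ belongs to $\mathcal P=\{z\ne0\}$. Let $\widehat G$ be the Riemannian metric on $\mathcal P$ obtained by restricting~\eqref{eq:G}.

(2) Let $P\in\mathcal P$ with $\abs{P}<2$, and let $h$ be the derivative of $f_P$ in a direction $u\in T_P\mathcal P$. The induced metric on $\TT^m$ is the flat metric $\abs{X(P)}^2\sum d\vartheta_i^2$. Since the connection of $N$ is torsion-free, $\nabla_{\partial_i}h$ has the single nonzero component $dR_{\vartheta_i}(Bu)$, in the $i$-th factor. This component depends only on $\vartheta_i$. So all mixed derivatives of $h$ vanish, and $\nabla_{\partial_i}^jh$ has the component $dR_{\vartheta_i}(B^ju)$. It follows that
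\[
\widehat G_P(u,u)=m(2\pi)^m\abs{X}^m\sum_{j=0}^kc_j\abs{X}^{-2j}\abs{B^ju}^2 .
\]
The $\widehat G$-length of the curve in Proposition~\ref{prop:curve} is thus at most a constant times
\[
\int_0^\infty(1+t)^{-m/6}\,dt,
\]
which is finite for $m\ge7$.

(3) This curve leaves every compact subset of $\mathcal P$. By the Hopf--Rinow theorem, the finite-dimensional manifold $(\mathcal P,\widehat G)$ has a geodesic $P_*(t)$, $0\le t<t^+<\infty$, with no limit in $\mathcal P$ as $t\uparrow t^+$.

The term $j=0$ of~\eqref{eq:G} gives $\widehat G(u,u)\ge c\abs{z}^m\abs{u}^2$ on all of $\mathcal P$. Hence $\abs{z}^{m/2+1}$ is Lipschitz along $P_*$ and has a limit at $t^+$. If this limit were positive, then $P_*$ would converge in $\mathcal P$. So $z\to0$, and the metric induced by $f_{P_*(t)}$ tends to zero.

(4) Finally, $t\mapsto f_{P_*(t)}$ is a geodesic of $\Imm(\TT^m,N)$, by Palais' principle of symmetric criticality~\cite{Pal}. Indeed, the transformations $f\mapsto\gamma\circ f\circ\gamma^{-1}$, $\gamma\in\Gamma$, preserve $G$ and fix this path. So the first variation of the energy is unchanged when a variation field is replaced by its average over $\Gamma$. The averaged field is equivariant, hence tangent to the family $(f_P)$, and for such fields the first variation vanishes.
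\end{proof}

\begin{rem}
The tori $f_P$ are intrinsically flat. Adding terms weighted by the intrinsic curvature of $g$ therefore does not restore completeness. Their mean curvature, on the other hand, is of size $1/\abs{z}$, so the example does not conflict with the conjecture of~\cite{BMW}. Since $\kappa$ is arbitrary, a proof of completeness for Euclidean targets and $m\ge7$ would have to use the exact flatness of the target.
\end{rem}

\appendix

\section{Approximate splitting}\label{app}

We prove Lemma~\ref{lem:split} by means of the rectangles used in proofs of de~Rham's theorem; see~\cite{BH}. No bound on the curvature of $g$ is needed.

Write $\Pi=\Pi'$. We perform a fixed number of constructions, each of which multiplies the bounds on first derivatives by an absolute constant. All curves and surfaces below therefore have first derivatives $O(r)$, with absolute constants. We fix $K\ge100$ so large that they remain in $B(x_1,Kr/16)$. By Corollary~\ref{cor:loops}\,(ii), the ball $\B$ lies in the image of an injective quasi-chart centred at $x_1$.

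A \emph{rectangle} is a smooth map $F:[0,1]^2\to\B$ such that $\Pi''F_s=0$ and $\Pi'F_t=0$.

\begin{lem}\label{lem:rect}
Let $\eta$ be small. Each of the following data, consisting of smooth curves which start at $x_1$ and have speed $O(r)$, determines a unique rectangle:
\begin{enumerate}
\item[(i)] the diagonal $c(s)=F(s,s)$;
\item[(ii)] the sides $F(\cdot,0)$ and $F(0,\cdot)$, tangent to the ranges of $\Pi'$ and $\Pi''$.
\end{enumerate}
If the data depend smoothly on a parameter $u$, with $u$-derivative $O(r)$, then so does $F$. Moreover, $J=F_u$ satisfies
\begin{equation}\label{eq:J}
\abs{\nabla_s(\Pi''J)}+\abs{\nabla_t(\Pi'J)}\lesssim\eta\,r .
\end{equation}
\end{lem}

\begin{proof}
Differentiating the two constraints, we see that a rectangle solves
\begin{equation}\label{eq:wave}
\nabla_sF_t=\nabla_tF_s=(\nabla_{F_t}\Pi)F_s-(\nabla_{F_s}\Pi)F_t .
\end{equation}
In coordinates, this is a semilinear wave equation whose right-hand side is bilinear in $(F_s,F_t)$. Case (i) is its Cauchy problem, with $F_s=\Pi'\dot c$ and $F_t=\Pi''\dot c$ on the diagonal. Case (ii) is its Goursat problem. Picard iteration gives a unique local solution, depending smoothly on parameters. It continues as long as $F$ stays in a compact subset of $\B$ and $F_s$, $F_t$ stay bounded.

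By~\eqref{eq:wave}, the $t$-derivative of $\abs{F_s}$ and the $s$-derivative of $\abs{F_t}$ are at most $2\eta r^{-1}\abs{F_s}\abs{F_t}$ in absolute value. For small $\eta$, the speeds therefore never exceed twice the maximal speed of the data. So the solution exists on the whole square.

The fields $U=\Pi''F_s$ and $V=\Pi'F_t$ satisfy the homogeneous linear system
\[
\nabla_tU=-(\nabla_{F_t}\Pi)U-(\nabla_{F_s}\Pi)V,\qquad\nabla_sV=(\nabla_{F_t}\Pi)U+(\nabla_{F_s}\Pi)V,
\]
with zero data. Hence they vanish, and $F$ is a rectangle.

For a family of rectangles, the identity $\nabla_sJ=\nabla_uF_s$ and the constraint $\Pi''F_s=0$ give
\[
\nabla_s(\Pi''J)=(\nabla_J\Pi)F_s-(\nabla_{F_s}\Pi)J=O(\eta\abs{J}).
\]
Likewise, $\nabla_t(\Pi'J)=O(\eta\abs{J})$. Integrating from the data, we obtain $\sup\abs{J}\lesssim r+\eta\sup\abs{J}$. So $J=O(r)$, and~\eqref{eq:J} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
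For a curve $c$ starting at $x_1$, let $c'=F(\cdot,0)$ and $c''=F(0,\cdot)$ be the sides of the rectangle with diagonal $c$. By uniqueness, $(c')'=c'$ and $(c'')''=c''$.

For a family $c_u$, we have $J(0,0)=0$. By~\eqref{eq:J}, up to errors $O(\eta r)$, the norm $\abs{\Pi'J}$ is independent of $t$, and $\abs{\Pi''J}$ is independent of $s$. Therefore
\begin{equation}\label{eq:sides}
\begin{aligned}
\abs{\partial_uc_u'(1)}&=\abs{\Pi'\partial_uc_u(1)}+O(\eta r),\\
\abs{\partial_uc_u''(1)}&=\abs{\Pi''\partial_uc_u(1)}+O(\eta r).
\end{aligned}
\end{equation}

Such families are provided by the quasi-chart. Let $b_0,b_1$ be curves starting at $x_1$, and let $\gamma$ join $b_0(1)$ to $b_1(1)$, all with speed $O(r)$. In the quasi-chart, put
\begin{equation}\label{eq:family}
b_u(s)=(1-u)b_0(s)+u\,b_1(s)+s\bigl(\gamma(u)-(1-u)\gamma(0)-u\gamma(1)\bigr).
\end{equation}
This family joins $b_0$ to $b_1$, has derivatives $O(r)$, and satisfies $b_u(1)=\gamma(u)$.

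Now let $c_i$ be an edge from $x_1$ to $x_i$, and define $x_i'=c_i'(1)$ and $x_i''=c_i''(1)$. Applying~\eqref{eq:sides} to the family which joins $c_i$ to $c_j$ along any edge $\gamma_{ij}$, we get
\begin{equation}\label{eq:upper}
\begin{aligned}
d(x_i',x_j')^2&\le\int_0^1\abs{\Pi'\dot\gamma_{ij}}^2+O(\eta r^2),\\
d(x_i'',x_j'')^2&\le\int_0^1\abs{\Pi''\dot\gamma_{ij}}^2+O(\eta r^2).
\end{aligned}
\end{equation}

For the converse, let $b_u$ be the family~\eqref{eq:family} which joins $c_i'$ to $c_j'$ along a minimizing geodesic. Let $\tilde b_u$ join $c_i''$ to $c_j''$ in the same way. Consider the rectangles with sides $b_u'$ and $\tilde b_u''$. By uniqueness, their corner $F(1,1)$ moves from $x_i$ to $x_j$. By~\eqref{eq:J} and~\eqref{eq:sides}, its velocity satisfies
\begin{align*}
\abs{J(1,1)}^2&\le\abs{J(1,0)}^2+\abs{J(0,1)}^2+O(\eta r^2)\\
&\le d(x_i',x_j')^2+d(x_i'',x_j'')^2+O(\eta r^2).
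\end{align*}
The last expression is thus an upper bound for $d_{ij}^2$. Since $d_{ij}^2$ is the sum of the two integrals in~\eqref{eq:upper}, both inequalities there are equalities up to $O(\eta r^2)$.
\end{proof}

\end{document}
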